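\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Ex}[Th]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\hol}{\mathrm{Hol}}
\newcommand{\holr}{\mathrm{Hol}^{\mathrm{reg}}}
\newcommand{\KZ}{\Phi_{\mathrm{KZ}}}
\newcommand{\tO}{\widetilde{O}}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\rot}{rot}

\title{A Short Proof of the Generalized Pentagon Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alekseev, Naef and Ren extended Drinfeld's pentagon equation to the regularized holonomy of the Knizhnik--Zamolodchikov (KZ) connection along a plane path with transverse self-intersections. Their proof compares solutions of the KZ equation in two variables, normalized in five asymptotic regions and at each self-intersection.

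We give a short proof which uses no such solutions. The equation is the constant term of an identity between ordinary holonomies, and one elementary lemma about forms on an interval computes all of its factors. The same lemma gives a closed formula for the conjugating elements attached to the self-intersections.
\end{abstract}

\section{Introduction}

Mac Lane's pentagon axiom \cite{ML} says that the two ways of reassociating four factors in a monoidal category agree. Drinfeld \cite{Dr} obtained a universal solution from the KZ equation. Let $\ft_n$ be the degree completed Drinfeld--Kohno Lie algebra. Its generators $t_{ab}=t_{ba}$, $a\neq b$, have degree one and satisfy
\begin{equation}\label{eq:DK}
[t_{ab},t_{cd}]=0,\qquad [t_{ab}+t_{ac},t_{bc}]=0
\end{equation}
whenever $a,b,c,d$ are distinct. The KZ associator is the regularized holonomy
\[
\KZ(X,Y)=\holr\Big(\frac{X}{2\pi\ii}\,d\log x+\frac{Y}{2\pi\ii}\,d\log(1-x),\ [0,1]\Big),
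\]
and Drinfeld's pentagon equation reads
\begin{multline}\label{eq:Drinfeld}
\KZ(t_{23},t_{34})\,\KZ(t_{12}+t_{13},t_{24}+t_{34})\,\KZ(t_{12},t_{23})\\
=\KZ(t_{12},t_{23}+t_{24})\,\KZ(t_{13}+t_{23},t_{34}).
\end{multline}

Alekseev, Naef and Ren \cite{ANR} replaced the segment $[0,1]$ by an immersed path, and in \cite{ANR2} they used the resulting equation to compute Poisson brackets and coaction maps of holonomies. Their setting is as follows. Fix distinct points $z_1,\dots,z_n\in\C$ and a smooth immersion $\gamma\colon[0,1]\to\C$ which avoids them on $(0,1)$. It joins two tangential base points:
\[
\gamma(0)=z_i,\quad \dot\gamma(0)=v_i,\qquad \gamma(1)=z_j,\quad \dot\gamma(1)=-v_j.
\]
Its self-intersections are finitely many transverse double points
\[
a_l=\gamma(t_l)=\gamma(s_l),\qquad 0<t_l<s_l<1,\qquad l=1,\dots,m.
\]
Their signs and the rotation number of $\gamma$ are defined by
\begin{equation}\label{eq:rot}
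\varepsilon_l=\operatorname{sign}\operatorname{Im}\frac{\dot\gamma(s_l)}{\dot\gamma(t_l)},
\qquad
\int_0^1 d\log\dot\gamma=\log\Big|\frac{v_j}{v_i}\Big|+2\pi\ii\,\rot(\gamma).
\end{equation}

Label the strands of $\ft_{n+2}$ by $1,\dots,n,z,w$, and abbreviate $\tau_{ab}=t_{ab}/2\pi\ii$. We need the connections
\begin{align*}
A_z&=\sum_{k=1}^n\tau_{kz}\,d\log(z-z_k), & A_z^{a}&=A_z+\tau_{zw}\,d\log(z-a),\\
A_w&=\sum_{k=1}^n\tau_{kw}\,d\log(w-z_k), & A_w^{a}&=A_w+\tau_{zw}\,d\log(w-a),
\end{align*}
and $A_{zw}=\sum_k(\tau_{kz}+\tau_{kw})\,d\log(z-z_k)$. Thus $A_z^a$ governs the motion of $z$ while $w$ is held at $a$, and $A_w^a$ does the reverse. Put
\[
H_z=\holr(A_z^{z_j},\gamma),\quad H_w=\holr(A_w^{z_i},\gamma),\quad H_{zw}=\holr(A_{zw},\gamma).
\]
The main theorem of \cite{ANR} is the following.

\begin{Th}[Alekseev--Naef--Ren]\label{thm:main}
Let $i\ne j$. For suitable $C_1,\dots,C_m\in\exp(\ft_{n+2})$, one has in $U\ft_{n+2}$
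\begin{multline}\label{eq:main}
\KZ(t_{zw},t_{wj})\Big(H_{zw}\,|v_j/v_i|^{t_{zw}/2\pi\ii}\,e^{\rot(\gamma)t_{zw}}\Big)\KZ(t_{iz},t_{zw})\\
=H_z\Big(\prod_{l=1}^m C_l^{-1}e^{-\varepsilon_l t_{zw}}C_l\Big)H_w.
\end{multline}
\end{Th}

Here the index $l$ increases from left to right. The straight path with $n=2$ gives \eqref{eq:Drinfeld}. The hypothesis $i\neq j$ is implicit in \cite{ANR} and cannot be dropped: Section \ref{sub:loops} gives a counterexample, together with the correct equation for $i=j$.

Our proof produces the $C_l$ explicitly. Write $\gamma_{[0,t_l]}$ for the restriction of $\gamma$ to $[0,t_l]$, and $\gamma_{[1,s_l]}$ for its restriction to $[s_l,1]$ run backwards.

\begin{Th}\label{thm:C}
If the self-intersections are numbered so that $s_1>\dots>s_m$, then \eqref{eq:main} holds with
\begin{equation}\label{eq:C}
C_l=\holr(A_z^{a_l},\gamma_{[0,t_l]})\,\holr(A_w^{z_i},\gamma_{[1,s_l]}).
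\end{equation}
For every numbering, \eqref{eq:main} holds with elements $C_l$ such that
\begin{equation}\label{eq:Cmod}
C_l\equiv\holr(A_z,\gamma_{[0,t_l]})\,\holr(A_w,\gamma_{[1,s_l]})
\end{equation}
modulo the closed ideal generated by $t_{zw}$.
\end{Th}

The congruence \eqref{eq:Cmod} is proved in \cite{ANR}. Formula \eqref{eq:C} appears to be new.

The only earlier proof of Theorem \ref{thm:main} known to us is the original one. Following Drinfeld, it pulls back the KZ connection for two moving points to the triangle $0<t<s<1$ and compares normalized solutions in two variables. Five of these belong to asymptotic regions, and two more belong to each self-intersection. Their existence rests on \cite{Dr} and on the theory of regular singularities \cite{Br,De70}. Their ratios are then identified by separate changes of gauge and a study of branch cuts.

We keep the triangle but use none of these solutions. Flatness gives an exact identity between ordinary holonomies along segments and circles, which depend on a small parameter $r$. Taking the constant term in $\log r$ is multiplicative, so divergences need not be tracked or cancelled. The constant term of each factor is then read off from Lemma \ref{lem:key}, whose proof takes a few lines. The argument is self-contained, and in particular it does not use \eqref{eq:Drinfeld}. Unlike \cite{ANR}, we do not require $\gamma$ to be linear near its ends and double points.

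Two further ingredients are borrowed. A pentagonal contour with two scales was used by Bordemann, Rivezzi and Weigel \cite{BRW} to prove \eqref{eq:Drinfeld}. They factor each holonomy into singular, convergent and negligible parts and then cancel the singular ones; see also \cite[Chapter 10]{CDM} for related limiting arguments. Regularization by a constant term is the classical device behind Deligne's tangential base points \cite{De89}; see \cite{Br,DPP}. Our contribution is to combine these ideas so that one lemma handles the whole equation, self-intersections included.

Section \ref{sec:reg} defines regularized holonomy and proves the lemma. Section \ref{sec:proof} deduces both theorems and treats the case $i=j$.

\section{Regularized holonomy}\label{sec:reg}

We work in the degree completion $U$ of $U\ft_{n+2}$. Its homogeneous components are finite dimensional, and all estimates are meant in each degree separately. The symbol $\tO(x)$ denotes a function whose components are $O(x|\log x|^M)$ as $x\to0^+$, where $M$ may depend on the degree.

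\subsection{Local solutions and holonomy maps}

Let $\omega=h(x)\,dx$ be a continuous $\ft_{n+2}$-valued form on $[a,b]$. Its holonomy is $\Psi(b)\Psi(a)^{-1}$, where $\Psi$ is any invertible solution of $d\Psi=\omega\Psi$. It lies in $\exp(\ft_{n+2})$ and equals
\begin{equation}\label{eq:iter}
\hol(\omega,[a,b])=\sum_{N\ge0}\ \int_{a<x_1<\dots<x_N<b}h(x_N)\cdots h(x_1)\,dx_1\cdots dx_N.
\end{equation}
When paths are composed, the later one contributes the left factor.

We call a form \emph{logarithmic} on $[a,b]$ if it takes values in degree one and can be written as
\[
\omega=R_a\,d\log(x-a)+R_b\,d\log(b-x)+h(x)\,dx,
\]
with constant residues $R_a,R_b$ and with $h$ continuous on $[a,b]$.

\begin{Lemma}\label{lem:local}
For logarithmic $\omega$, the equation $d\Psi=\omega\Psi$ has unique solutions $\Psi_a,\Psi_b$ on $(a,b)$ with
\[
\Psi_a(a+x)=x^{R_a}+\tO(x),\qquad \Psi_b(b-x)=x^{R_b}+\tO(x).
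\]
They take values in $\exp(\ft_{n+2})$.
\end{Lemma}

\begin{proof}
By symmetry it suffices to treat $\Psi_a$ with $a=0$. Write $\omega=(R/x+k(x))\,dx$, with $k$ bounded near $0$. Substituting $\Psi=x^Rg$ gives $g'=x^{-R}k\,x^R g$. The coefficient $x^{-R}k\,x^R$ lies in $\ft_{n+2}$ and is bounded in each degree by a power of $|\log x|$. Hence the integrals \eqref{eq:iter} converge on $[0,x]$ and give a solution $g=1+\tO(x)$ in $\exp(\ft_{n+2})$. The ratio of two solutions with the required behaviour is constant and equals $1+\tO(x)$, so it is $1$.
\end{proof}

\begin{Def}
The regularized holonomy of a logarithmic form $\omega$ is the constant $\holr(\omega)=\Psi_b^{-1}\Psi_a\in\exp(\ft_{n+2})$. For a connection $B$ on the plane with simple poles, we set $\holr(B,\gamma)=\holr(\gamma^*B)$.
\end{Def}

This agrees with the definition in \cite{ANR}. There the solution at $(z_i,v_i)$ is normalized as $(1+O(z-z_i))\,((z-z_i)/v_i)^R$, where $R$ is the residue, and we have $(\gamma(x)-z_i)/v_i=x(1+O(x))$. The same holds at the other end. Reversing the path inverts the regularized holonomy.

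\subsection{Constant terms}

Call a $U$-valued function of a small parameter $r>0$ \emph{tame} if
\[
F(r)=P(\log r)+\tO(r),
\]
where each homogeneous component of $P$ is a polynomial. A nonzero polynomial in $\log r$ does not tend to zero, so $P$ is unique. We define the \emph{constant term} $\ct F=P(0)$. Products of tame functions are tame, and
\[
\ct(FG)=\ct F\cdot\ct G.
\]
If the degree zero part of a tame function $F$ is $1$, then $F^{-1}=\sum_N(1-F)^N$ is tame too, and $\ct(F^{-1})=(\ct F)^{-1}$.

\begin{Lemma}\label{lem:key}
Let $\omega$ be logarithmic on $[a,b]$, and let $I_r=[a+\alpha_r,b-\beta_r]$. Suppose that each of $\alpha_r,\beta_r$ has the form $r^k(1+O(r))$ for some $k\geq1$; at an end where the residue vanishes, the value $0$ is also allowed. Let $\omega_r$ be continuous forms on $I_r$, with values in degree one, such that
\[
\omega_r=\omega+O(r)\,dx\quad\text{uniformly on } I_r.
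\]
Then $\hol(\omega_r,I_r)$ is tame, and its constant term is $\holr(\omega)$.
\end{Lemma}

\begin{proof}
On $I_r$, the forms $\omega$ and $\omega_r$ have $L^1$ norm $O(|\log r|)$, and their difference has $L^1$ norm $O(r)$. Replace $\omega_r$ by $\omega$ in the $N$-th term of \eqref{eq:iter}, one factor at a time. The total change is $O(r|\log r|^{N-1})$. Therefore
\[
\hol(\omega_r,I_r)=\Psi_b(b-\beta_r)\,\holr(\omega)\,\Psi_a(a+\alpha_r)^{-1}+\tO(r).
\]
By Lemma \ref{lem:local}, $\Psi_a(a+\alpha_r)=r^{kR_a}+\tO(r)$, which is tame with constant term $1$. The same is true of $\Psi_b(b-\beta_r)$.
\end{proof}

\section{Proof of the generalized pentagon equation}\label{sec:proof}

We assume $i\neq j$ until Section \ref{sub:loops}, and $s_1>\dots>s_m$ until Section \ref{sub:C}. The $s_l$ are distinct because the $a_l$ are double points.

\subsection{An identity between ordinary holonomies}

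The KZ connection for two moving points,
\[
A=A_z+A_w+\tau_{zw}\,d\log(z-w),
\]
is flat. Indeed, $dA=0$, and by \eqref{eq:DK} the coefficient of $dz\wedge dw$ in $A\wedge A$ is
\[
\sum_k[\tau_{kz},\tau_{kw}]\,\frac{(w-z)-(w-z_k)+(z-z_k)}{(z-z_k)(w-z_k)(w-z)}=0.
\]
Let $\Omega$ be its pullback under $z=\gamma(t)$, $w=\gamma(s)$. This is a smooth flat connection on the triangle $0<t<s<1$ minus the points $q_l=(t_l,s_l)$.

For small $r>0$ put $\delta=r^3$, and consider the pentagon with vertices
\begin{gather*}
p_1=(\delta,r),\qquad p_2=(r-\delta,r),\qquad p_3=(1-r,1-r+\delta),\\
p_4=(1-r,1-\delta),\qquad p_5=(\delta,1-\delta).
\end{gather*}
Draw the circle of radius $r$ about each $q_l$, and join it to the left side by a horizontal slit (Fig.~\ref{fig}). We name the holonomies of $\Omega$ as follows:
\begin{itemize}
\item $W_{ba}$, along the side from $p_a$ to $p_b$;
\item $Y_l$, down the left side from $p_5$ to $(\delta,s_l)$;
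\item $X_l$, along the slit from $(\delta,s_l)$ to $(t_l-r,s_l)$;
\item $M_l$, counterclockwise around the circle, starting at $(t_l-r,s_l)$.
\end{itemize}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=5.5]
\draw[dashed,gray] (0,0)--(1,1)--(0,1)--cycle;
\draw[thick] (0.04,0.22)--(0.18,0.22)--(0.78,0.82)--(0.78,0.96)--(0.04,0.96)--cycle;
\foreach \x/\y in {0.04/0.22,0.18/0.22,0.78/0.82,0.78/0.96,0.04/0.96}
  \fill (\x,\y) circle (0.008);
\node at (-0.06,0.22) {$p_1$};
\node at (0.26,0.18) {$p_2$};
\node at (0.86,0.78) {$p_3$};
\node at (0.78,1.05) {$p_4$};
\node at (0.04,1.05) {$p_5$};
\draw (0.04,0.78)--(0.41,0.78);
\draw (0.45,0.78) circle (0.04);
\fill (0.45,0.78) circle (0.006);
\node at (0.54,0.80) {$q_1$};
\draw (0.04,0.54)--(0.18,0.54);
\draw (0.22,0.54) circle (0.04);
\fill (0.22,0.54) circle (0.006);
\node at (0.31,0.56) {$q_2$};
\end{tikzpicture}
\caption{The contour in the $(t,s)$ plane for $m=2$ (not to scale).}
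\label{fig}
\end{figure}

For small $r$, the $m$ discs with their slits are disjoint, and removing them from the pentagon leaves a simply connected region. So, in the complement of the $q_l$, the counterclockwise boundary based at $p_5$ is homotopic to the composite of the $m$ lassos around the $q_l$, with the lowest traversed first. By flatness,
\begin{equation}\label{eq:exact}
W_{43}\,W_{32}\,W_{21}=W_{45}\Big(\prod_{l=1}^m (X_lY_l)^{-1}M_l\,(X_lY_l)\Big)W_{51}.
\end{equation}
We will see that \eqref{eq:main} is the constant term of \eqref{eq:exact}, factor by factor.

\subsection{Constant terms of the factors}\label{sub:factors}

On each piece of the contour we show that $\Omega$ is a fixed logarithmic form up to $O(r)\,dx$, and apply Lemma \ref{lem:key}. We use the divided difference
\[
D(t,s)=\int_0^1\dot\gamma\big(t+u(s-t)\big)\,du,\qquad \gamma(s)-\gamma(t)=(s-t)D(t,s).
\]
It is smooth on $[0,1]^2$, and $D(t,t)=\dot\gamma(t)\neq0$.

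\subsubsection{$H_w$ and $H_z$}\label{sub:HwHz}

The left side is $(t,s)=(\delta,x)$ with $r\le x\le1-\delta$. On it, $\Omega=\gamma^*A_w^{\gamma(\delta)}$. Since $|\gamma(x)-z_i|\ge cr$ for some constant $c>0$, and $\gamma(\delta)-z_i=O(r^3)$, we have
\[
\frac{1}{\gamma(x)-\gamma(\delta)}-\frac{1}{\gamma(x)-z_i}=O(r).
\]
Hence $\Omega=\gamma^*A_w^{z_i}+O(r)\,dx$. In the same way, $\Omega=\gamma^*A_z^{z_j}+O(r)\,dx$ on the top side $(x,1-\delta)$, $\delta\le x\le1-r$. Therefore
\[
\ct W_{51}=H_w,\qquad \ct W_{45}=H_z.
\]

\subsubsection{$H_{zw}$}

The diagonal side is $(x,x+\delta)$ with $r-\delta\le x\le1-r$. Both coordinates stay at distance at least $r/2$ from $0$ and $1$. In that range the coefficient of $\gamma^*A_w$ has derivative $O(r^{-2})$, so shifting its argument by $\delta$ changes it by $O(r)$. Moreover, $w-z=\delta\,D(x,x+\delta)$. Hence
\[
\Omega=\gamma^*A_{zw}+\tau_{zw}\,d\log\dot\gamma+O(r)\,dx.
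\]
By \eqref{eq:DK}, $\tau_{zw}$ commutes with $A_{zw}$, so the holonomy of the sum factorizes. Using \eqref{eq:rot}, we get
\[
\ct W_{32}=H_{zw}\exp\Big(\tau_{zw}\int_0^1d\log\dot\gamma\Big)
=H_{zw}\,|v_j/v_i|^{t_{zw}/2\pi\ii}\,e^{\rot(\gamma)t_{zw}}.
\]

\subsubsection{The two associators}

The bottom side is $(rx,r)$ with $r^2\le x\le1-r^2$. On it $w$ is constant, and
\[
z-z_i=rx\,D(0,t),\qquad w-z=r(1-x)\,D(t,s).
\]
The two factors $D$ and the functions $z-z_k$, $k\ne i$, are smooth and nonzero near $(t,s)=(0,0)$. As $dt=r\,dx$, their logarithmic differentials are $O(r)\,dx$. Thus
\[
\Omega=\tau_{iz}\,d\log x+\tau_{zw}\,d\log(1-x)+O(r)\,dx.
\]
On the right side $(1-r,1-r+rx)$, with the same range of $x$, the point $z$ is constant, $w-z=rx\,D(t,s)$ and $z_j-w=r(1-x)\,D(s,1)$. So there
\[
\Omega=\tau_{zw}\,d\log x+\tau_{wj}\,d\log(1-x)+O(r)\,dx.
\]
Therefore
\[
\ct W_{21}=\KZ(t_{iz},t_{zw}),\qquad \ct W_{43}=\KZ(t_{zw},t_{wj}).
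\]

\subsubsection{Self-intersection points}

The path of $Y_l$ is part of the left side, run backwards, so the estimate of Section \ref{sub:HwHz} applies to it. On the slit $(x,s_l)$, $\delta\le x\le t_l-r$, we have exactly $\Omega=\gamma^*A_z^{a_l}$. This form is logarithmic on $[0,t_l]$, because $\gamma(x)\neq a_l$ for $x<t_l$. Hence
\[
\ct Y_l=\holr(A_w^{z_i},\gamma_{[1,s_l]}),\qquad \ct X_l=\holr(A_z^{a_l},\gamma_{[0,t_l]}).
\]
So $\ct(X_lY_l)$ is the element $C_l\in\exp(\ft_{n+2})$ of \eqref{eq:C}.

The circle is $(t_l-r\cos x,\,s_l-r\sin x)$ with $0\le x\le2\pi$. Put $\kappa=\dot\gamma(s_l)/\dot\gamma(t_l)$, which is not real by transversality. Taylor's formula gives
\[
z-w=-r\,\dot\gamma(t_l)\big(\cos x-\kappa\sin x+O(r)\big),
\]
where the $x$-derivative of the remainder is also $O(r)$. Since $A_z+A_w$ is smooth near $z=w=a_l$, we obtain
\[
\Omega=\tau_{zw}\,d\log(\cos x-\kappa\sin x)+O(r)\,dx.
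\]
The ellipse $\cos x-\kappa\sin x$ has winding number $-\operatorname{sign}\operatorname{Im}\kappa=-\varepsilon_l$ about $0$. Therefore
\[
\ct M_l=e^{-\varepsilon_lt_{zw}}.
\]

All factors of \eqref{eq:exact} are thus tame. Applying $\ct$ to \eqref{eq:exact} gives \eqref{eq:main}, with $C_l$ as in \eqref{eq:C}. \qed

\subsection{Properties of the elements $C_l$}\label{sub:C}

Modulo $t_{zw}$, the connections $A_z^a$ and $A_w^a$ become $A_z$ and $A_w$. So \eqref{eq:C} implies \eqref{eq:Cmod}.

To pass to another numbering, put $g_l=C_l^{-1}e^{-\varepsilon_lt_{zw}}C_l$. The identity $g_kg_l=g_l\,(g_l^{-1}g_kg_l)$ exchanges two adjacent factors of \eqref{eq:main} and replaces $C_k$ by $C_kg_l$. Since $g_l\equiv1$ modulo $t_{zw}$, this preserves \eqref{eq:Cmod}. Theorems \ref{thm:main} and \ref{thm:C} are now proved for every numbering. \qed

\subsection{Paths with $i=j$}\label{sub:loops}

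This section is not needed for the theorems above. Let $i=j$, and write $v=\dot\gamma(0)$ and $v'=-\dot\gamma(1)$ in place of $v_i$ and $v_j$. Equation \eqref{eq:main} can then fail.

\begin{Ex}
Take $n=1$, $z_1=0$, $v=1$ and $v'=\ii$, and let $\gamma$ be a simple loop in the closed first quadrant. Then $m=0$, $\rot(\gamma)=3/4$ and $\holr(A_z,\gamma)=e^{t_{1z}/4}$. The associator has no term of degree one. So in degree one, the coefficient of $t_{zw}$ is $3/4$ on the left of \eqref{eq:main} and $1/4+1/4$ on the right.
\end{Ex}

One more side of the contour repairs the equation. Assume $v/v'\notin\R_{>0}$. This is automatic for the paths of \cite{ANR}, which are linear near their ends and have finitely many self-intersections.

\begin{Th}
In this situation, Theorems \ref{thm:main} and \ref{thm:C} hold with $H_z$ replaced by $H_zK$, where
\[
K=\holr\Big(\tau_{iz}\,d\log x+\tau_{iw}\,d\log(1-x)+\tau_{zw}\,d\log\big(vx-v'(1-x)\big),\ [0,1]\Big).
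\]
\end{Th}

\begin{proof}
Cut off the corner $p_5$ by the segment $(rx,1-r+rx)$, $r^2\le x\le1-r^2$, and base all loops at its lower end. In \eqref{eq:exact}, the holonomy of this new side appears immediately to the right of $W_{45}$. The bound $|\gamma(x)-z_i|\geq cr$ holds on the shortened left and top sides, so the constant terms found in Section \ref{sub:factors} are unchanged. On the new side,
\[
z-z_i=rx\,D(0,t),\qquad w-z_i=-r(1-x)\,D(s,1).
\]
Hence $z-w=r\big(vx-v'(1-x)+O(r)\big)$, where the $x$-derivative of the remainder is also $O(r)$, and $vx-v'(1-x)$ has no zero on $[0,1]$. By Lemma \ref{lem:key}, the new holonomy has constant term $K$. Section \ref{sub:C} applies without change.
\end{proof}

\end{document}
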